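\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\begin{frontmatter}
\title{On the tame kernels of certain number fields with a complex place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a positive integer.
We prove that there are infinitely many complex cubic fields $F$ whose tame kernel $K_2(\cO_F)$ has an element of order $n$.
The same is proved for quartic and quintic fields with one complex place, and for quadratic extensions of $\Q(\sqrt{-3})$.
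These fields have no totally real subfield other than $\Q$.
They are given by explicit equations, and the element is found in a group generated by two explicit Steinberg symbols.
\end{abstract}

\begin{keyword}
tame kernel, complex cubic field, Steinberg symbol.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $F$ be a number field with $r_1(F)$ real places and $r_2(F)$ complex places.
Its tame kernel $K_2(\cO_F)$ is the subgroup of $K_2(F)$ on which all tame symbols vanish.
It is finite by Garland \cite{Ga}, and it is an analogue of the ideal class group.
Nagell \cite{Na} proved that every positive integer divides the class numbers of infinitely many imaginary quadratic fields.
The counterpart for tame kernels is recent:
Kimura \cite{Ki} shows that every prime $p$ divides $\sharp K_2(\cO_F)$ for infinitely many real quadratic fields $F$.
He uses a torsion point on the Jacobian of $y^2+y=x^p$.
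For earlier results, which concern small primes or fields of degree growing with $p$, see Browkin \cite{Br} and the introduction of \cite{Ki}.
For the expected statistics of quadratic fields, see \cite{JKPSZ}.

The signatures in these two theorems are the ones in which a single cohomology class suffices.
For class groups, an element whose divisor is divisible by $n$ gives no ideal class when it is a unit times an $n$-th power.
Real quadratic fields have a unit of infinite order, and they were treated only half a century after Nagell, by Yamamoto \cite{Ya} and Weinberger \cite{We}.
For tame kernels, the role of the units is played by $K_3(F)$, whose rank is $r_2(F)$.
Hence the problem corresponding to the theorem of Yamamoto and Weinberger is that of fields with a complex place.
Apart from passing to extensions of totally real examples, we know of no result for such fields in a degree independent of $n$.
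In this paper we solve the problem for complex cubic fields and for three further signatures.
Our method does not reach imaginary quadratic fields.
\par
\bigskip
Let $\zeta$ be a root of $\Phi(x):=x^2-x+1$, that is, a primitive sixth root of unity.
We fix one of the following five cases.
Each consists of a number field $k$ and a rational function $g\in k(x)$ of degree $d$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
case & $k$ & $g$ & $d$ & $(r_1,r_2)$ & $\rho$\\ \hline
A & $\Q$ & $x\Phi(x)/(1-x)$ & $3$ & $(1,1)$ & $1$\\
B & $\Q$ & $x^2\Phi(x)/(1-x)$ & $4$ & $(2,1)$ & $1$\\
C & $\Q$ & $-x^3\Phi(x)/(1-x)$ & $5$ & $(3,1)$ & $1$\\
D & $\Q(\zeta)$ & $x(1-x)/(x-\zeta)$ & $2$ & $(0,2)$ & $1$\\
E & $\Q$ & $-x\Phi(x)/(1-x)$ & $3$ & $(3,0)$ & $0$
\end{tabular}
\end{center}
Here $(r_1,r_2)$ is the signature of the fields to be constructed, and $\rho=r_2-r_2(k)$.

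Let $n$ be a positive integer.
We put $N:=n$ if $n$ is prime to $6$, and $N:=24n$ otherwise.
For a positive integer $t$ we take a solution $\theta\in\bQ$ of
$$
g(\theta)=t^N,
$$
and we put $F_t:=k(\theta)$.
Let $A_t$ be the subgroup of $K_2(F_t)$ generated by
$$
\{\theta,t\}^{12}\quad\mbox{and}\quad\{1-\theta,t\}^{12}.
$$
Our main result is the following.

\begin{Thm}\label{main}
For all positive integers $t$ outside a set of density zero, the field $F_t$ has the signature given in the table, and
$$
(\Z/n\Z)^{2-\rho}\hookrightarrow A_t\subset K_2(\cO_{F_t}).
$$
These integers $t$ give infinitely many non-isomorphic fields.
\end{Thm}

In case A we also count the fields.

\begin{Cor}\label{count}
As $X\to\infty$, the number of complex cubic fields $F$ with absolute discriminant at most $X$ such that $K_2(\cO_F)$ has an element of order $n$ is $\gg_n X^{1/(3N)}/\log X$.
\end{Cor}

As in Yamamoto's work, we construct two independent classes, which a group of rank one cannot absorb.
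They exist because $x$ and $1-x$ are both roots of unity at $x=\zeta$.
We keep them independent under specialization by Hilbert's irreducibility theorem, as is done for class groups by Mestre \cite{Me} and Gillibert--Levin \cite{GL}.
\par
\bigskip
We proceed in the following order.
In \S 2 we construct two cocycles over a function field and prove their independence.
In \S 3 we compute the tame symbols of the generators of $A_t$, and we specialize the cocycles to $F_t$.
Theorem \ref{main} and Corollary \ref{count} are proved in \S 4, which ends with an example.
In \S 5 we check that our elements are explained neither by subfields nor by local roots of unity.

\section{The symbols $\{x,g\}$ and $\{1-x,g\}$ over $k(x)$}

We first recall the results of Tate \cite{Ta} that we use.
Let $p$ be a prime, and let $E$ be a field of characteristic zero with absolute Galois group $G_E$.
Cohomology is defined by continuous cochains.
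For $a\in E^\ast$, a compatible system of $p$-power roots of $a$ gives a Kummer cocycle $\kappa_a:G_E\to\Z_p(1)$.

\begin{Thm}[\cite{Ta}, Thm.\ 3.1 and Thm.\ 6.5]\label{tate}
There is a homomorphism
$$
h:K_2(E)\rightarrow H^2(E,\Z_p(2))
$$
which sends $\{a,b\}$ to the class of $\kappa_a\cup\kappa_b$.
If $E$ is a number field, then $H^1(E,\Z_p(2))$ is a finitely generated $\Z_p$-module of rank $r_2(E)$, and its torsion submodule is canonically isomorphic to $H^0(E,\Q_p/\Z_p(2))$.
\end{Thm}

We put $w_1:=x$ and $w_2:=1-x$.

\begin{Lem}\label{steinberg}
For $i=1,2$ we have $\{w_i,g\}^6=1$ in $K_2(k(x))$.
\end{Lem}

\begin{proof}
We write $w:=w_i$.
We have $\Phi(1-x)=\Phi(x)$ and $x-\zeta=-((1-x)-\zeta^{-1})$.
Hence $g$ is a product of powers of $-1$, $w$, $1-w$ and one more factor.
This factor is $w-\xi$ with $\xi=\zeta^{\pm1}$ in case D, and it is $\Phi(w)$ in the other cases.

The first three factors satisfy $\{w,-1\}^2=\{w,w\}^2=\{w,1-w\}=1$.
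From $\Phi(w)=(1+w^3)/(1+w)$ we get
$$
\{-w,\Phi(w)\}^3=\{-w^3,1+w^3\}\{-w,1+w\}^{-3}=1,
$$
and so $\{w,\Phi(w)\}^6=1$.
In case D, the relation $\{w/\xi,1-w/\xi\}=1$ gives
$$
\{w,w-\xi\}=\{w,-\xi\}\{\xi,1-w/\xi\},
$$
and the sixth power of this element is trivial.
\end{proof}

In an algebraic closure of $\bQ(x)$ we take $\tau$ with $\tau^N=g$, and we put
$$
K:=k(x,\tau).
$$
The function $g$ has order $\pm1$ at $x=\zeta$.
Therefore $\tau$ has degree $N$ over $\bQ(x)$.
It follows that $k$ is algebraically closed in $K$ and that $[K:k(\tau)]=d$.

Let $p$ be a prime divisor of $n$, and let $p^e$ be the exact power of $p$ dividing $N$.
We choose Kummer cocycles $\kappa_i:=\kappa_{w_i}$ on $G_{k(x)}$ and $\kappa_\tau$ on $G_K$.
We define $\kappa_g$ on $G_{k(x)}$ by using the $N$-th powers of the chosen roots of $\tau$.
Then
\begin{equation}\label{kg}
\kappa_g=N\kappa_\tau\quad\mbox{on }G_K.
\end{equation}
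By Lemma \ref{steinberg} and Theorem \ref{tate}, the cocycle $12\kappa_i\cup\kappa_g$ is a coboundary.
Thus there is a continuous map $c_i:G_{k(x)}\to\Z_p(2)$ such that
\begin{equation}\label{cob}
c_i(\sigma)+\sigma c_i(\sigma')-c_i(\sigma\sigma')=12\,\kappa_i(\sigma)\otimes\sigma\kappa_g(\sigma')
\end{equation}
for all $\sigma,\sigma'\in G_{k(x)}$.
By (\ref{kg}), the restriction of $c_i$ to $G_K$ reduces modulo $p^e$ to a cocycle
$$
\bar c_i:G_K\rightarrow\Z/p^e\Z(2).
$$

We fix a generator of $\Z_p(1)$, and we identify $\Z_p(1)$ and $\Z_p(2)$ with $\Z_p$ as groups.
The next lemma is the commutator computation in a Heisenberg group which is familiar from the regulator on $K_2$ of a curve (cf.\ \cite{Ra}).

\begin{Lem}\label{comm}
There exist $\gamma_1,\gamma_2\in G_K$ which act trivially on $\bQ$ and satisfy $c_i(\gamma_j)=12\delta_{ij}$ for $i,j\in\{1,2\}$.
\end{Lem}

\begin{proof}
On $G_{\bQ(x)}$ the maps $\kappa_i$ and $\kappa_g$ are homomorphisms, and (\ref{cob}) becomes
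\begin{equation}\label{geo}
c_i(\sigma\sigma')=c_i(\sigma)+c_i(\sigma')-12\,\kappa_i(\sigma)\kappa_g(\sigma').
\end{equation}
At $x=\zeta$ the functions $w_1,w_2$ are units and $g$ has order $\pm1$.
Hence an inertia subgroup of $G_{\bQ(x)}$ at this point contains an element $\sigma_0$ with
$$
\kappa_1(\sigma_0)=\kappa_2(\sigma_0)=0,\qquad\kappa_g(\sigma_0)=1.
$$
In the same way, inertia subgroups at $x=0$ and at $x=1$ contain elements $\sigma_1$ and $\sigma_2$ with $\kappa_i(\sigma_j)=\delta_{ij}$.

We put $\gamma_j:=\sigma_0\sigma_j\sigma_0^{-1}\sigma_j^{-1}$.
Since $K\bQ$ is abelian over $\bQ(x)$, the element $\gamma_j$ fixes $K\bQ$.
We have $\sigma_0\sigma_j=\gamma_j\sigma_j\sigma_0$ and $\kappa_i(\gamma_j)=0$.
Thus (\ref{geo}) gives
\begin{align*}
c_i(\gamma_j)&=c_i(\sigma_0\sigma_j)-c_i(\sigma_j\sigma_0)\\
&=12\bigl(\kappa_i(\sigma_j)\kappa_g(\sigma_0)-\kappa_i(\sigma_0)\kappa_g(\sigma_j)\bigr)=12\delta_{ij}.\qedhere
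\end{align*}
\end{proof}

\section{The specialization at $\tau=t$}

Let $t$ be a positive integer.
We put $u:=t^N$ and $F:=F_t$.
In cases A, B, C and E, the number $\theta$ is a root of
\begin{equation}\label{pol1}
P_u(X):=X^{d-2}\Phi(X)+su(X-1),
\end{equation}
where $s=1$ in cases A and B, and $s=-1$ in cases C and E.
In case D it is a root of
\begin{equation}\label{pol2}
P_u(X):=X^2+(u-1)X-u\zeta.
\end{equation}
In all cases $\theta$ is an algebraic integer different from $0$ and $1$.

\subsection{The tame symbols}

For a prime ideal $\p$ of $F$ with valuation $v$, the tame symbol is
$$
\partial_\p\{a,b\}=(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)}\bmod\p.
$$

\begin{Lem}\label{tame}
The group $A_t$ is contained in $K_2(\cO_F)$.
\end{Lem}

\begin{proof}
We first exclude case D.
Then $P_u(1)=1$, so $1-\theta$ is a unit, and
\begin{equation}\label{rel}
\theta^{d-2}\Phi(\theta)=st^N(1-\theta).
\end{equation}
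If $\p\nmid t$, then $\theta$, $1-\theta$ and $t$ are units at $\p$, and both tame symbols are trivial.
If $\p\mid t$, then $\p$ divides $\Phi(\theta)$ or $\theta$.

Suppose that $\p\mid\Phi(\theta)$.
The residues of $\theta$ and $1-\theta$ are roots of $\Phi$, and hence of $X^6-1$.
Thus the sixth powers of both tame symbols are trivial.

Suppose that $\p\mid\theta$.
Then $\partial_\p\{1-\theta,t\}=1$.
By (\ref{rel}) we have $(d-2)v(\theta)=Nv(t)$ and $\theta^{d-2}t^{-N}\equiv s\bmod\p$.
Hence
$$
(\partial_\p\{\theta,t\})^{d-2}=\pm(\theta^{d-2}t^{-N})^{v(t)}=\pm1.
$$
This is enough, because $2(d-2)$ divides $12$.

In case D we have $P_u(\zeta)=-1$.
So $\theta-\zeta$ is a unit, and $\theta(1-\theta)=t^N(\theta-\zeta)$.
Again only the primes $\p\mid t$ have to be considered.
Let $w$ be $\theta$ or $1-\theta$.
Then $w$ is congruent to $1$ or $0$ modulo $\p$.
If $w\equiv1$, then $\partial_\p\{w,t\}=1$.
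If $w\equiv0$, then $v(w)=Nv(t)$, and $wt^{-N}$ is congruent to $-\zeta$ or to $1-\zeta=\zeta^{-1}$.
Thus $\partial_\p\{w,t\}=\pm(wt^{-N})^{v(t)}$ is a sixth root of unity.
\end{proof}

\subsection{The cocycles $\bar c_1,\bar c_2$ over $F$}

By Theorem \ref{tate}, the image of $H^1(k,\Z_p(2))$ in $H^1(k,\Z/p^e\Z(2))$ is finite.
We may therefore fix a finite Galois extension $M$ of $k(\tau)$ which contains $K(\mu_{24N})$ and has the following properties for every prime $p\mid n$.
\begin{enumerate}
\item[(i)] The cocycles $\bar c_1$ and $\bar c_2$ vanish on $G_M$.
\item[(ii)] The map $H^1(k,\Z_p(2))\to H^1(M,\Z/p^e\Z(2))$ is zero.
\end{enumerate}

We say that $t$ is \emph{good} if $P_u$ is separable, the place $\tau=t$ of $k(\tau)$ is unramified in $M$, and its decomposition group is the whole of $\Gal(M/k(\tau))$.
By Hilbert's irreducibility theorem, the positive integers which are not good have density zero.
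Indeed, they lie in a thin subset of $k$, such a set meets $\Q$ in a thin subset of $\Q$, and the integers in a thin subset of $\Q$ have density zero (cf.\ \cite[\S\S 3.2--3.4]{Se}).

\begin{Lem}\label{spec}
Assume that $t$ is good.
Then $[F:k]=d$, and there is a continuous homomorphism $\iota:G_F\to G_K$, compatible with the actions on $\bQ$, with the following properties.
\begin{enumerate}
\item[{\rm(1)}] The induced map $G_F\to\Gal(M/K)$ is surjective.
\item[{\rm(2)}] The maps $\kappa_1\circ\iota$, $\kappa_2\circ\iota$ and $\kappa_\tau\circ\iota$ are Kummer cocycles of $\theta$, $1-\theta$ and $t$.
\end{enumerate}
Moreover, $F$ and $M\cap\bQ$ are linearly disjoint over $k$.
\end{Lem}

\begin{proof}
There is exactly one place of $K$ above $\tau=t$, and it has residue degree $d$.
The minimal polynomial of $x$ over $k(\tau)$ reduces to the separable polynomial $P_u$.
Hence $P_u$ is irreducible over $k$, and the residue field is identified with $F$ by $x\mapsto\theta$.
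The completion of $K$ is $F((z))$ with $z:=\tau-t$.

We extend $K\subset F((z))$ to a $\bQ$-embedding of the algebraic closure of $K$ in $\bigcup_m\bQ((z^{1/m}))$.
The group $G_F$ acts on the coefficients of these series and fixes $K$.
This action defines $\iota$.
It is continuous, since the coefficients of an algebraic series lie in a number field.
The place is unramified in $M$, so the image of $G_F$ in $\Gal(M/K)$ is its decomposition group.
This proves (1).

The functions $x$, $1-x$ and $\tau$ are units of $F[[z]]$ with constant terms $\theta$, $1-\theta$ and $t$.
Their chosen $p$-power roots are units of $\bQ[[z]]$.
Taking constant terms, we obtain (2).

Finally, $\Gal(M/K)$ maps onto $\Gal(M\cap\bQ/k)$, because $k$ is algebraically closed in $K$.
So the last assertion follows from (1).
\end{proof}

For a prime $p\mid n$ we put
$$
\Lambda:=H^1(F,\Z_p(2))\big/\res H^1(k,\Z_p(2)).
$$

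\begin{Lem}\label{rank}
Assume that $t$ is good and sufficiently large.
Then $F$ has the signature given in the table, and the $\Z_p$-module $2\Lambda$ is generated by $\rho$ elements.
\end{Lem}

\begin{proof}
The signature is clear in case D.
In the other cases we substitute $X=u^{1/(d-1)}Y$ in (\ref{pol1}) and divide by $u^{d/(d-1)}$.
As $u\to\infty$, the resulting polynomial tends to the separable polynomial $Y^d+sY$.
For large $u$ the two have the same number of real roots.
This number is $1$, $2$, $3$, $3$ in cases A, B, C, E respectively.

By Theorem \ref{tate}, $\Lambda$ is finitely generated of rank $\rho$.
It remains to show that its torsion is killed by $2$.
For $k=\Q$ and for $k=\Q(\zeta)$, the order of $H^0(k,\Q_p/\Z_p(2))$ is the $p$-part of $24$.
By Lemma \ref{spec}, $F$ is linearly disjoint from $k(\mu_{24p})$ over $k$.
Hence
$$
H^0(F,\Q_p/\Z_p(2))=H^0(k,\Q_p/\Z_p(2)),
$$
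and every torsion element of $H^1(F,\Z_p(2))$ lies in the image of $\res$.

If $k=\Q$, this image is finite, and so $\Lambda$ is torsion-free.
In case D, suppose that $p^jy=\res(y')$ for some $j\ge0$.
Since $\cores\circ\res=2$, the element $2y-\res(\cores(y))$ is killed by $p^j$.
Thus it lies in the image of $\res$, and so does $2y$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $t$ be good and sufficiently large.
By Lemmas \ref{tame} and \ref{rank}, $A_t$ is a subgroup of the finite group $K_2(\cO_F)$, and $F$ has the required signature.
We fix a prime $p\mid n$ and keep the notation of \S\S 2 and 3.

We define a homomorphism
$$
\varphi:(\Z/p^e\Z)^2\rightarrow H^1(F,\Z/p^e\Z(2)):~(a_1,a_2)\mapsto[(a_1\bar c_1+a_2\bar c_2)\circ\iota].
$$
Multiplication by $p^e$ on $\Z_p(2)$ gives the exact sequence
\begin{equation}\label{exact}
H^1(F,\Z_p(2))\longrightarrow H^1(F,\Z/p^e\Z(2))\stackrel{\delta}{\longrightarrow}H^2(F,\Z_p(2)).
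\end{equation}
The cochain $c_i\circ\iota$ lifts $\bar c_i\circ\iota$.
By (\ref{kg}) and (\ref{cob}), its coboundary is $12N(\kappa_i\circ\iota)\cup(\kappa_\tau\circ\iota)$.
Lemma \ref{spec} (2) now gives
$$
\delta\varphi(1,0)=\frac{N}{p^e}\,h(\{\theta,t\}^{12}),\qquad
\delta\varphi(0,1)=\frac{N}{p^e}\,h(\{1-\theta,t\}^{12}).
$$
Let $J$ be the kernel of $\delta\varphi$.
We have obtained an injection
\begin{equation}\label{inj}
(\Z/p^e\Z)^2/J\hookrightarrow h(A_t).
\end{equation}

Next we bound $J$.
Let $\gamma_1,\gamma_2$ be as in Lemma \ref{comm}.
By Lemma \ref{spec} (1), there are $s_1,s_2\in G_F$ such that $\iota(s_j)$ and $\gamma_j$ agree on $M$.
The elements $s_j$ fix $\mu_{p^e}$, so all coboundaries vanish on them.
Thus we have a well-defined homomorphism
$$
\ev:H^1(F,\Z/p^e\Z(2))\rightarrow(\Z/p^e\Z)^2:~[y]\mapsto(y(s_1),y(s_2)).
$$
By (i), the cocycles $\bar c_i$ factor through $\Gal(M/K)$.
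Hence Lemma \ref{comm} gives
\begin{equation}\label{twelve}
\ev(\varphi(a))=12a\quad\mbox{for all }a\in(\Z/p^e\Z)^2.
\end{equation}
By (ii), a cocycle modulo $p^e$ which comes from $H^1(k,\Z_p(2))$ also factors through $\Gal(M/K)$ when it is pulled back to $G_K$.
It vanishes on $\gamma_j$, because $\gamma_j$ has trivial image in $G_k$.
Therefore $\ev$ and the first map of (\ref{exact}) induce a homomorphism
$$
\psi:\Lambda\rightarrow(\Z/p^e\Z)^2.
$$
It follows from (\ref{exact}) and (\ref{twelve}) that $12J\subset\psi(\Lambda)$, and hence $24J\subset\psi(2\Lambda)$.
By Lemma \ref{rank}, the group $24J$ is generated by $\rho$ elements.

By the theory of elementary divisors, there are integers $e\ge b_1\ge b_2\ge0$ such that
$$
J\simeq\Z/p^{b_1}\Z\times\Z/p^{b_2}\Z,\qquad
(\Z/p^e\Z)^2/J\simeq\Z/p^{e-b_1}\Z\times\Z/p^{e-b_2}\Z.
$$
The bound on $24J$ shows that at least $2-\rho$ of the two integers $b_i$ are at most $\operatorname{ord}_p(24)$.
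By the choice of $N$ we have $e-\operatorname{ord}_p(24)=\operatorname{ord}_p(n)$.
Thus (\ref{inj}) shows that the $p$-part of $(\Z/n\Z)^{2-\rho}$ is a subquotient of $A_t$.
A subquotient of a finite abelian group is isomorphic to a subgroup of it.
Letting $p$ run over the prime divisors of $n$, we obtain $(\Z/n\Z)^{2-\rho}\hookrightarrow A_t$.

It remains to see that infinitely many fields occur.
Given finitely many number fields, we may enlarge $M$ so that it contains all their conjugates.
By Lemma \ref{spec}, none of them is isomorphic to $F_t$ when $t$ is good for the new $M$.
Such $t$ still have density one, and Theorem \ref{main} follows.

\begin{proof}[Proof of Corollary \ref{count}]
In case A we have
$$
P_u(X)=(X-1)(X^2+u+1)+1.
$$
Its discriminant is $O(u^3)$, and its real root $\theta$ lies between $0$ and $1$.
We regard $F_t$ as a subfield of $\mathbb{R}$.
It contains the unit
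$$
(1-\theta)^{-1}=\theta^2+u+1,
$$
which lies between $u+1$ and $u+2$ and therefore determines $t$.

The units greater than $1$ in a complex cubic field are the powers of one unit $\eta$.
We have $\eta\ge\eta_0$ for an absolute constant $\eta_0>1$, because only finitely many cubic integers have all conjugates of absolute value at most $2$.
Hence a given field equals $F_t$ for only $O_n(\log T)$ integers $t\le T$.
By Theorem \ref{main}, the integers $t\le T$ give $\gg_n T/\log T$ fields with the required property.
Their discriminants are $O(T^{3N})$.
We take $T$ to be a small constant multiple of $X^{1/(3N)}$.
\end{proof}

\begin{Exa}
We take $n=N=101$ in case {\rm A}.
For a set of positive integers $t$ of density one, a root $\theta$ of
$$
X^3-X^2+(t^{101}+1)X-t^{101}
$$
generates a complex cubic field $F$ with $101\mid\sharp K_2(\cO_F)$.
The computation of Lemma {\rm\ref{steinberg}} holds with $\theta$ in place of $x$, so $A_t$ is killed by $101$.
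Hence at least one of $\{\theta,t\}^{12}$ and $\{1-\theta,t\}^{12}$ has order exactly $101$.
\end{Exa}

\section{A note on subfields and local roots of unity}

There are two elementary ways to obtain elements of a tame kernel.
One is to start from a subfield, and the other is to put roots of unity of order $p$ in a completion above $p$.
The following two lemmas show that Theorem \ref{main} is of neither kind.

\begin{Lem}\label{sub}
Assume that $t$ is good and $t\ge5$.
Then every proper subfield of $F_t$ is contained in $k$.
\end{Lem}

\begin{proof}
In cases A, C and E the degree of $F_t$ is prime.

In case B, the monodromy group of $g$ is transitive on four letters.
The fibres over $\infty$ and $0$ show that it contains a $3$-cycle and a transposition, so it is $S_4$.
Since $\bQ(\tau)/\bQ(g)$ is cyclic, the Galois group of the normal closure of $K/\Q(\tau)$ contains $A_4$.
As $t$ is good, this is also the Galois group of $P_u$.
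It is primitive, and so $F_t$ has no quadratic subfield.

In case D we have $F_t=k(\sqrt{\Delta})$ with $\Delta=u^2+2\sqrt{-3}\,u+1$.
If $F_t$ had a second quadratic subfield, then $\Delta$ would be a rational number times a square of $k$.
Its norm $u^4+14u^2+1$ would then be a square.
But for $u\ge5$ this integer lies strictly between $(u^2+6)^2$ and $(u^2+7)^2$.
\end{proof}

The wild kernel $WK_2(F)$ is the common kernel of the norm residue symbols $K_2(F)\to\mu(F_v)$ at the non-complex places $v$ of $F$.

\begin{Lem}\label{wild}
If $[F:\Q]\le5$, then $K_2(\cO_F)^{120}\subset WK_2(F)$.
\end{Lem}

\begin{proof}
At a real place the symbol has values in $\{\pm1\}$.
Let $v$ be a finite place above a prime $\ell$.
The prime-to-$\ell$ part of the symbol at $v$ has the same kernel as the tame symbol.
The $\ell$-part of $\mu(F_v)$ has order dividing $120$, because $[F_v:\Q_\ell]\le5$.
\end{proof}

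We apply Theorem \ref{main} with $120n$ in place of $n$.
By Lemmas \ref{sub} and \ref{wild}, each of the cases A--D gives infinitely many fields which have a complex place, have no totally real subfield other than $\Q$, and have an element of order $n$ in their wild kernel.

\end{document}
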